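# Sensitivity Lower Bounds via Black-Box Gap Reductions

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that a proof of inapproximability is, under a syntactic condition, also a proof of instability. Call a gap reduction from 3SAT *local* if each output constraint is determined by the signs in a few input clauses. We prove that every polynomial-size local reduction to bounded-degree instances forces polynomial sensitivity on every algorithm that beats its soundness by a constant, when the runs being compared share their random seed. The bound is unconditional and allows unrestricted computation.

Earlier transfer theorems require a stable map that recovers source solutions from target solutions, constructed separately for each reduction. Ours uses no recovery map. It therefore applies unchanged to parallel repetition and to long-code tests.

The shared seed is necessary for a theorem of this generality. We construct a local gap reduction whose satisfiable images can be solved with sensitivity at most one in earth mover's distance, but require sensitivity $\Omega(N^{2/3})$ with a shared seed, where $N$ is the number of variables.

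The main tool is an extension theorem: stable solutions for a suitable family of satisfiable formulas yield almost equally good solutions for unsatisfiable ones. Its proof combines duals of locally testable codes with polynomial approximation in $L^4$.

## 1 Introduction

The *sensitivity* of an algorithm is the number of output coordinates that can change when one input element changes [18, 23]. There are two ways to compare the outputs of a randomized algorithm on two inputs.

- **EMD sensitivity** uses the earth mover's distance (EMD) between the two output distributions, so each pair of inputs may have its own coupling.
- **Coupled sensitivity** uses the expected Hamming distance between two runs with the same random seed.

The two measures coincide for deterministic algorithms, and in general the first is at most the second. The second describes rerunning a program with a stored seed. It is the shared-randomness notion of Kumabe and Yoshida [13], and it is the quantity bounded in analyses of random greedy algorithms [4] and of classical distributed algorithms.

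Fleming and Yoshida [10] obtained polynomial sensitivity lower bounds for approximation algorithms by rebuilding Dinur's PCP construction. Fleming, Hopkins, and Yoshida [9] rebuilt two low-soundness PCPs and derived lower bounds for covering problems. In both works, every reduction needs a *recovery map* that turns target solutions into source solutions and is itself stable. Constructing these maps is the main technical task. Fleming and Yoshida point out that their method cannot treat known PCPs as black boxes, and both papers leave the case of parallel repetition open.

This suggests a more basic question.

> *Does the soundness of a gap reduction, by itself, force approximation algorithms to be unstable?*

### 1.1 Our Results

For local reductions, the answer is yes for coupled sensitivity and no for EMD sensitivity.

#### 1.1.1 A Black-Box Transfer Theorem

Fix which variables occur in each clause of a formula, so that only the signs of the literals vary. A reduction is *$\ell$-local* if each output constraint can be computed by adaptively inspecting at most $\ell$ clauses. The reduction may depend arbitrarily on the fixed clause–variable incidence structure. Gadget replacements, constant-fold products, and long-code tests are $O(1)$-local, and so are their compositions.

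**Theorem 1.1** (Black-box transfer; informal version of Theorem 4.2). For infinitely many $M$, consider any $\ell$-local reduction from bounded-occurrence Gap-3SAT with $M$ clauses to constraint systems of arity $q$ and degree at most $\Delta$, with soundness $s$. Suppose an algorithm attains expected value $s+\gamma$ on the image of every satisfiable formula. Then its coupled sensitivity $S$ satisfies
$$
1+\Delta S=\Omega\!\left(\frac{\gamma^4M^{2/3}}{q^2\ell}\right).
$$

Nothing is assumed about how soundness is proved. The bound does not depend on the alphabet size, the output size, or the running time of the reduction. It remains polynomial when $\ell$, $q$, $\Delta$, and $1/\gamma$ are small powers of $M$.

#### 1.1.2 Consequences

Here $N$ denotes the number of variables or vertices of the target instance.

**Parallel repetition.** Raz's theorem [17] directly implies that satisfying a $1/g$ fraction of a satisfiable Label Cover instance requires coupled sensitivity $N^{\Omega(1/\log g)}$ (Corollary 5.1). The table compares this with the bounds of [9], each in its own range of $g$.

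| Construction | Measure | Lower bound | Alphabet size |
|---|---|---|---|
| Direct product [9] | EMD | $N^{\Omega(1/\log^2 g)}$ | $\exp(O(\log^2 g))$ |
| Iterated composition [9] | EMD | $N^{\Omega(1)}$ | $\exp(g^{O(1)})$ |
| Parallel repetition (this paper) | Coupled | $N^{\Omega(1/\log g)}$ | $g^{O(1)}$ |

**Constraint satisfaction.** For constraint satisfaction problems (CSPs), the degree assumption can be removed. Every polynomial-size $O(1)$-local hardness proof gives coupled sensitivity $N^{\Omega(1)}$ at the same approximation threshold (Corollary 5.2). This includes Håstad's long-code reductions [12]. Yoshida and Zhang [22] asked whether such tests can yield sensitivity lower bounds.

**Graph problems.** The theorem applies to every bounded-degree graph problem whose objective can be estimated from neighborhoods of bounded radius (Corollary 5.3). This includes some problems with global feasibility conditions, such as the traveling salesman problem with distances one and two.

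#### 1.1.3 Necessity of the Shared Seed

**Theorem 1.2** (Separation; informal version of Theorem 6.1). There is a $2$-local reduction from Gap-3SAT to constant-degree 2-CSPs, with perfect completeness and a constant gap, with the following property. The images of satisfiable formulas can be solved exactly with EMD sensitivity at most one, but every algorithm that nearly solves them has coupled sensitivity $\Omega(N^{2/3})$.

Thus an EMD transfer theorem needs a further hypothesis, such as the recovery maps of [9, 10].

**Limitations.** Our lower bounds do not imply the EMD lower bounds of [9, 10, 22] or their non-signaling consequences. The separation uses a very large alphabet, and we do not know whether it can be achieved by a polynomial-time reduction. We also do not know whether the exponent $2/3$ is optimal.

### 1.2 Technical Overview

Previous proofs turn a stable algorithm for the target into a stable algorithm for the source. We instead use it to construct good solutions on images of *unsatisfiable* formulas, which contradicts soundness.

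**The source formulas.** Let $H$ be the sparse parity-check matrix of a locally testable code of length $m$. Our formula $\varphi_b$ expresses the system $H^{\mathsf T}x=b$. It is satisfiable when $b$ lies in the dual code $W$, and far from satisfiable for almost every $b\in\mathbb F_2^m$. Nevertheless, the uniform distributions on $W$ and on $\mathbb F_2^m$ agree on all polynomials of degree below the code distance.

**From stability to low degree.** Adding a row of $H$ to $b$ preserves satisfiability and changes only a few clauses. After fixing the seed, the output coordinates of a stable algorithm are therefore functions on $W$ that, on average, rarely change under such steps. Local testability implies that such functions are close on $W$ to low-degree polynomials in $b$.

**Leaving the satisfiable family.** These polynomials are defined for all $b$. We evaluate them at a uniform $b\in\mathbb F_2^m$ and round them to labels. We then bound the value of the resulting labeling by expressions of degree four in the approximating polynomials. Since the reduction is local, these expressions still have low degree in $b$. Their expectations can be computed on $W$, where the algorithm succeeds.

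This last step requires approximation in $L^4$, whereas Fourier truncation gives approximation only in $L^2$. Passing between the two norms by hypercontractivity would lose a factor exponential in the degree. We avoid that loss by using the noise operator with a complex parameter, which is the source of the exponent $2/3$.

### 1.3 Related Work

**Sensitivity lower bounds.** The closest works are [9, 10] and the paper of Yoshida and Zhang [22], who obtain linear EMD lower bounds from locally testable codes. Wang and Yoshida [19] build on these codes to prove dichotomies for Boolean CSPs. In [22], solutions are codewords, and the code distance forces outputs apart. Here the *instances* are dual codewords, and the distance hides satisfiability from low-degree polynomials.

**Local reductions.** Bogdanov, Obata, and Trevisan [3] combined local reductions with indistinguishable linear systems to prove query lower bounds in property testing. A stable algorithm may read its entire input, so their argument does not apply to it directly.

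**Analytic tools.** The correspondence between low frequencies on the cube and on the dual of a locally testable code comes from the short code of Barak, Gopalan, Håstad, Meka, Raghavendra, and Steurer [2], who also prove an invariance principle for Reed–Muller codes. Our Lemma 3.1 is a vector-valued dual form of a heat-smoothing estimate of Eskenazis and Ivanisvili [7], which builds on work of Weissler [20] and of Mendel and Naor [14]. We include a short proof and claim no novelty for that lemma.

### 1.4 Organization of the Paper

Section 2 defines local reductions and the source formulas. Section 3 constructs the approximating polynomials. Section 4 proves the extension and transfer theorems. Section 5 gives applications, and Section 6 proves the separation.

## 2 Preliminaries

We write $d_{\mathrm H}$ for Hamming distance, $|z|$ for the weight of a binary vector, and $\|\cdot\|$ for the Euclidean norm. The standard basis of $\mathbb R^\Gamma$ is $(e_a)_{a\in\Gamma}$. For $z,b\in\mathbb F_2^m$, put $\chi_z(b)=(-1)^{\langle z,b\rangle}$. A scalar- or vector-valued function has *degree* at most $d$ if its Fourier expansion uses only characters $\chi_z$ with $|z|\le d$.

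### 2.1 Constraint Systems and Sensitivity

A *constraint system* $J$ has $N$ variables, a finite alphabet $\Sigma$, and a list of $K$ constraints of arity $q$. Constraint $r$ consists of a scope $(v_{r,1},\dots,v_{r,q})\in[N]^q$ and a payoff $\psi_r:\Sigma^q\to[0,1]$. It may also carry a tag that does not affect its payoff. Define
$$
\mathsf{val}_J(y)=\frac1K\sum_{r=1}^K\psi_r(y_{v_{r,1}},\dots,y_{v_{r,q}}),
\qquad
\mathsf{val}(J)=\max_{y\in\Sigma^N}\mathsf{val}_J(y).
$$
The *degree* of $J$ is the largest number of scope positions occupied by one variable. The distance $\mathsf{SwapDist}(J,J')$ counts the indices at which the two constraint lists differ.

Write $A(J;\omega)$ for the output of an algorithm with seed $\omega$. For a family $\mathcal J$ with common $N,\Sigma,K,q$, the *coupled sensitivity* of $A$ on $\mathcal J$ is the least $S$ such that
$$
\mathbf E_\omega\, d_{\mathrm H}\bigl(A(J;\omega),A(J';\omega)\bigr)\le S\cdot\mathsf{SwapDist}(J,J')
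\qquad\text{for all }J,J'\in\mathcal J.
$$
The *EMD sensitivity* is defined by minimizing the left side over all couplings of the two output distributions. If $A$ is also defined on the intermediate systems between $J$ and $J'$, the triangle inequality shows that any lower bound is witnessed by a single edit.

### 2.2 Local Reductions

A *skeleton* is a list of $M$ nonempty sets of at most three Boolean variables. A formula on the skeleton makes each set a clause by choosing signs. Its value is the largest fraction of clauses that can be satisfied simultaneously.

**Definition 2.1** (Local reduction). A *reduction* $\mathcal T$ maps the formulas on a skeleton to constraint systems with common $N,\Sigma,K,q$. For $\ell\ge1$, it is *$\ell$-local* if, for each $r\in[K]$, the $r$th constraint of $\mathcal T(\varphi)$ is computed by a decision tree that queries at most $\ell$ clauses of $\varphi$.

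The scope, the payoff, and the tag may all depend on the answers to the queries.

### 2.3 The Base Formulas

We use the locally testable codes of Dinur, Evra, Livne, Lubotzky, and Mozes [6]; see also Panteleev and Kalachev [16].

**Proposition 2.2** ([6]). There are constants $\delta,\kappa>0$ and $w\ge2$ such that, for infinitely many $m$, there is a matrix $H\in\mathbb F_2^{n\times m}$ with the following properties. Every row and column has weight at most $w$. The code $\mathcal C=\ker H$ has dimension at least $m/2$ and distance at least $\delta m$. Every $z\in\mathbb F_2^m$ satisfies
$$
|Hz|\ge\kappa\, d_{\mathrm H}(z,\mathcal C).
$$

To obtain this form, list a basis of parity checks for each local view of the tester in [6]. There are $\Theta(m)$ views, each has constant size, and each coordinate lies in a constant number of them.

Fix such a matrix with $m$ sufficiently large. Let $h_1,\dots,h_n$ be its rows, and put
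$$
W=\mathcal C^\perp=\{H^{\mathsf T}x:x\in\mathbb F_2^n\}.
$$
We write $\mathbf E_W$ and $\mathbf E_U$ for expectation over a uniform $b$ in $W$ and in $\mathbb F_2^m$, respectively.

For $b\in\mathbb F_2^m$, the formula $\varphi_b$ encodes the $m$ equations $(H^{\mathsf T}x)_i=b_i$. For each equation, introduce a variable for every partial sum of its left side. Two clauses define the first partial sum, and four clauses define each later one. A unit clause sets the last partial sum to $b_i$.

These formulas share a skeleton, which we call the *base skeleton*. It has $M$ clauses with $m\le M\le4wm$, and each variable occurs at most $4w$ times. The bit $b_i$ affects only the sign of one unit clause. For the rest of the paper, set
$$
\eta=\frac1{40w}.
$$

**Lemma 2.3** (Properties of the base formulas).

1. If $b\in W$, then $\varphi_b$ is satisfiable.
2. For uniform $b\in\mathbb F_2^m$, we have $\mathsf{val}(\varphi_b)\le1-\eta$ except with probability at most $2^{-0.03m}$.
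3. If $P:\mathbb F_2^m\to\mathbb R$ has degree less than $\delta m$, then $\mathbf E_WP=\mathbf E_UP$.
4. Let $\mathcal T$ be $\ell$-local and put $J_b=\mathcal T(\varphi_b)$. Each constraint of $J_b$ is computed by a decision tree querying at most $\ell$ bits of $b$, and for every $b$,
$$
\sum_{j=1}^n\mathsf{SwapDist}(J_b,J_{b+h_j})\le w\ell K.\tag{1}
$$

*Proof.* The first assertion follows from the construction.

An assignment violating $k$ clauses gives an $x$ with $d_{\mathrm H}(H^{\mathsf T}x,b)\le k$. Thus $\mathsf{val}(\varphi_b)>1-\eta$ implies $d_{\mathrm H}(b,W)\le m/10$. A Hamming ball of radius $m/10$ has at most $2^{0.47m}$ points, and $|W|\le2^{m/2}$. This proves the second assertion.

For the third, $\mathbf E_W\chi_z=0$ unless $z\in\mathcal C$, and $\mathcal C$ has no nonzero word of weight below $\delta m$.

For the fourth, each clause is determined by at most one bit of $b$. On input $b$, the tree for a given constraint reads at most $\ell$ coordinates. At most $w\ell$ rows of $H$ meet these coordinates, and adding any other row leaves the computation unchanged. Summing over constraints gives (1). ∎

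## 3 Polynomial Approximation on the Dual Code

For a finite set $\Gamma$ and a function $f:W\to\Gamma$, define its *influence* by
$$
\operatorname{Inf}(f)=\sum_{j=1}^n\Pr_{b\in W}[f(b)\ne f(b+h_j)].
$$
We show that a function of small influence is close in $L^4$ to a polynomial whose degree is well below the code distance. The bound is independent of $|\Gamma|$.

### 3.1 Approximation on the Cube

For $F:\mathbb F_2^n\to\mathbb C^\Gamma$ and $z\in\mathbb C$, put
$$
\|F\|_4=\bigl(\mathbf E_x\|F(x)\|^4\bigr)^{1/4},
\qquad
T_zF=\sum_{\sigma\in\mathbb F_2^n}z^{|\sigma|}\widehat F(\sigma)\chi_\sigma.
$$

**Lemma 3.1** (Approximation in $L^4$; cf. [7]). Let $D\ge1$ be an integer and $\rho=(1-D^{-2/3})/(1+D^{-2/3})$. For every $F:\mathbb F_2^n\to\mathbb R^\Gamma$, there is $P:\mathbb F_2^n\to\mathbb R^\Gamma$ of degree less than $D$ with
$$
\|F-P\|_4\le2\|F-T_\rho F\|_4.
$$

*Proof.* We first show that $T_z$ is a contraction in $\|\cdot\|_4$ whenever
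$$
|1-z^2|\le2(1-|z|^2).\tag{2}
$$
Applying the operator one coordinate at a time reduces this to $n=1$. For $a,b\in\mathbb C^\Gamma$, put $\tau=\sum_kb_k\overline{a_k}$. Then
$$
\tfrac12\bigl(\|a+zb\|^4+\|a-zb\|^4\bigr)
=\bigl(\|a\|^2+|z|^2\|b\|^2\bigr)^2+4(\operatorname{Re}z\tau)^2.
$$
Condition (2) implies $|z|\le1$. Compared with its value at $z=1$, the first term is therefore smaller by at least
$$
2(1-|z|^2)\|a\|^2\|b\|^2\ge2(1-|z|^2)|\tau|^2.
$$
The second term exceeds its value at $z=1$ by
$$
2(|z|^2-1)|\tau|^2+2\operatorname{Re}\bigl((z^2-1)\tau^2\bigr)\le2(1-|z|^2)|\tau|^2,
$$
where we used (2). This proves the contraction property.

For complex $u$ with $|u|<1$, define, using the principal branch,
$$
\zeta(u)=\left(\frac{1-u}{1+u}\right)^{2/3},
\qquad
z(u)=\frac{1-\zeta(u)}{1+\zeta(u)}.
$$
We have $|\arg\zeta|<\pi/3$, so $|\zeta|\le2\operatorname{Re}\zeta$. Since
$$
|1-z^2|=\frac{4|\zeta|}{|1+\zeta|^2},
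\qquad
1-|z|^2=\frac{4\operatorname{Re}\zeta}{|1+\zeta|^2},
$$
every $z(u)$ satisfies (2). Also $z(0)=0$.

Write $[F]$ for the class of $F$ modulo functions of degree less than $D$, with the quotient norm induced by $\|\cdot\|_4$. The operator $T_{z(u)}$ preserves these functions, so it is also a contraction on the quotient. Hence $u\mapsto[T_{z(u)}F]$ is holomorphic on the unit disk, is bounded by $\|[F]\|$, and vanishes to order at least $D$ at zero. The Schwarz lemma gives
$$
\|[T_{z(u)}F]\|\le|u|^D\|[F]\|.
$$
At $u=(D-1)/(D+1)$, we have $z(u)=\rho$ and $u^D\le e^{-2}$. Therefore
$$
\|[F]\|\le\|F-T_\rho F\|_4+e^{-2}\|[F]\|.
$$
Rearrange, and take $P$ to be the real part of a best approximation to $F$. ∎

### 3.2 From the Cube to the Dual Code

**Lemma 3.2** (Approximation on $W$). There is an absolute constant $C_1$ with the following property. For every $f:W\to\Gamma$, there is $P_f:\mathbb F_2^m\to\mathbb R^\Gamma$ of degree at most $\delta m/8$ such that
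$$
\mathbf E_W\|P_f(b)-e_{f(b)}\|^4\le C_1m^{-2/3}\operatorname{Inf}(f).
$$

*Proof.* Apply Lemma 3.1 to $F(x)=e_{f(H^{\mathsf T}x)}$ with $D=\lfloor\kappa\delta m/8\rfloor$. We have $T_\rho F(x)=\mathbf E_\xi F(x+\xi)$, where the bits of $\xi$ are independently one with probability $(1-\rho)/2\le D^{-2/3}$.

Flip the bits of $\xi$ one at a time. Each intermediate point is uniform, and flipping $x_j$ adds $h_j$ to $H^{\mathsf T}x$. Jensen's inequality and a union bound give
$$
\|F-T_\rho F\|_4^4\le4\Pr[F(x)\ne F(x+\xi)]\le4D^{-2/3}\operatorname{Inf}(f).
$$
Thus some $P$ of degree less than $D$ satisfies $\|F-P\|_4^4\le64D^{-2/3}\operatorname{Inf}(f)$.

The function $F$ is invariant under translation by $\ker H^{\mathsf T}$. Averaging $P$ over these translations increases neither its degree nor its distance to $F$. After averaging, every frequency $\sigma$ of $P$ belongs to $(\ker H^{\mathsf T})^\perp=\operatorname{im}H$.

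For each such $\sigma$, choose $z_\sigma$ of minimum weight with $Hz_\sigma=\sigma$. Local testability gives
$$
|z_\sigma|=d_{\mathrm H}(z_\sigma,\mathcal C)\le|\sigma|/\kappa\le\delta m/8.
$$
Set $P_f=\sum_\sigma\widehat P(\sigma)\chi_{z_\sigma}$. Since $\chi_{z_\sigma}(H^{\mathsf T}x)=\chi_\sigma(x)$, we have $P_f(H^{\mathsf T}x)=P(x)$. The lemma follows because $H^{\mathsf T}x$ is uniform in $W$. ∎

## 4 Sensitivity Transfer without Recovery

We first extend a stable choice of labelings from $W$ to the entire cube, and then compare the extension with the soundness of the reduction.

### 4.1 Extending Stable Solutions

**Theorem 4.1** (Extension theorem). Let $\mathcal T$ be an $\ell$-local reduction on the base skeleton, with $\ell<\delta m/2$. Suppose $J_b=\mathcal T(\varphi_b)$ has degree at most $\Delta$ for every $b\in W$. Given $y:W\to\Sigma^N$, put
$$
\varepsilon=C_1m^{-2/3}\left(w\ell+\frac\Delta K\sum_{v=1}^N\operatorname{Inf}(y_v)\right).
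$$
Then there is $y^*:\mathbb F_2^m\to\Sigma^N$ such that
$$
\mathbf E_U\,\mathsf{val}_{J_b}(y^*(b))\ge\mathbf E_W\,\mathsf{val}_{J_b}(y(b))-29(q^2\varepsilon)^{1/4}.
$$

*Proof.* Put $\theta=(q^2\varepsilon)^{1/4}$. We may assume $\theta\le1$. Throughout, $r$ is uniform in $[K]$. The scope $(v_{r,i})_i$ and payoff $\psi_r$ are those of $J_b$, and we suppress their dependence on $b$.

**The approximating polynomials.** We use one polynomial for each variable and one for each constraint. For a variable $v$, let $P_v=P_{y_v}$ be given by Lemma 3.2. For a constraint $r$, define
$$
f_r(b)=\bigl(y_{v_{r,1}}(b),\dots,y_{v_{r,q}}(b)\bigr)\in\Sigma^q
\qquad(b\in W).
$$
Let $Q_r=P_{f_r}$, with coordinates $Q_{r,a}$ for $a\in\Sigma^q$.

If $f_r(b)\ne f_r(b+h_j)$, then either constraint $r$ changes or a label in its scope changes. The number of such $r$ is at most
$$
\mathsf{SwapDist}(J_b,J_{b+h_j})+\Delta\, d_{\mathrm H}\bigl(y(b),y(b+h_j)\bigr).
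$$
Summing over $j$, averaging over $b\in W$, and using (1), we obtain
$$
\mathbf E_r\operatorname{Inf}(f_r)\le w\ell+\frac\Delta K\sum_v\operatorname{Inf}(y_v).
$$

For $b\in W$, define nonnegative errors $X$ and $Y$ by
$$
X=\|Q_r(b)-e_{f_r(b)}\|,
\qquad
Y^2=\sum_{i=1}^q\bigl\|P_{v_{r,i}}(b)-e_{f_r(b)_i}\bigr\|^2.
$$
Lemma 3.2, Cauchy–Schwarz, and the degree bound give
$$
\mathbf E_r\mathbf E_WX^4\le\varepsilon,
\qquad
\mathbf E_r\mathbf E_WY^4\le\frac{q\Delta}K\sum_v\mathbf E_W\|P_v-e_{y_v}\|^4\le q\varepsilon.\tag{3}
$$

**Rounding.** For every $b\in\mathbb F_2^m$, let $y_v^*(b)$ be a symbol $c$ minimizing $\|P_v(b)-e_c\|$. Distinct basis vectors are at distance $\sqrt2$, so every $c\ne y_v^*(b)$ satisfies $\|P_v(b)-e_c\|^2\ge1/2$.

Let $\psi_r^*(b)$ be the payoff of $y^*(b)$ on constraint $r$. For every $a\in\Sigma^q$,
$$
\psi_r^*\ge\psi_r(a)-2\sum_{i=1}^q\|P_{v_{r,i}}-e_{a_i}\|^2.\tag{4}
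$$
Indeed, if $a$ is the tuple assigned by $y^*(b)$, then $\psi_r^*=\psi_r(a)$. Otherwise the right side is at most zero.

Define
$$
G_r=\sum_{a\in\Sigma^q}Q_{r,a}^2\left(\psi_r(a)-2\sum_{i=1}^q\|P_{v_{r,i}}-e_{a_i}\|^2\right),
\qquad
R_r=\|Q_r\|^2-1.
$$
Multiplying (4) by $Q_{r,a}^2$ and summing over $a$ gives $(1+R_r)\psi_r^*\ge G_r$. Since $\psi_r^*\in[0,1]$, it follows that $\psi_r^*\ge G_r-|R_r|$ on the entire cube.

**Returning to the satisfiable family.** At each leaf of the decision tree for constraint $r$, the scope and payoff are fixed. The indicator of reaching that leaf has degree at most $\ell$. Summing over leaves shows that
$$
\deg G_r\le\ell+4\cdot\frac{\delta m}8<\delta m.
$$
Also $\deg R_r^2\le\delta m/2$. By Cauchy–Schwarz and Lemma 2.3(3),
$$
\begin{aligned}
\mathbf E_U\,\mathsf{val}_{J_b}(y^*(b))
&\ge\mathbf E_r\mathbf E_UG_r-\bigl(\mathbf E_r\mathbf E_UR_r^2\bigr)^{1/2}\\
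&=\mathbf E_r\mathbf E_WG_r-\bigl(\mathbf E_r\mathbf E_WR_r^2\bigr)^{1/2}.
\end{aligned}\tag{5}
$$

**Bounding the errors.** All remaining expectations are over $r$ and $b\in W$. Since $|R_r|\le2X+X^2$, the first bound in (3) gives
$$
(\mathbf ER_r^2)^{1/2}\le2\varepsilon^{1/4}+\varepsilon^{1/2}\le3\theta.\tag{6}
$$
Next, $Q_{r,f_r}^2\ge2Q_{r,f_r}-1\ge1-2X$. Keeping only the term $a=f_r$ therefore gives
$$
\mathbf E\sum_aQ_{r,a}^2\psi_r(a)\ge\mathbf E_W\,\mathsf{val}_{J_b}(y(b))-2\theta.\tag{7}
$$
Finally, the triangle inequality implies
$$
\sum_i\|P_{v_{r,i}}-e_{a_i}\|^2\le2Y^2+4q\,\mathbf 1[a\ne f_r].
$$
We have $\|Q_r\|\le1+X$ and $\sum_{a\ne f_r}Q_{r,a}^2\le X^2$. By Cauchy–Schwarz and (3),
$$
\begin{aligned}
\mathbf E\sum_aQ_{r,a}^2\sum_i\|P_{v_{r,i}}-e_{a_i}\|^2
&\le2\,\mathbf E[(1+X)^2Y^2]+4q\,\mathbf EX^2\\
&\le8\sqrt{q\varepsilon}+4q\sqrt\varepsilon\le12\theta.
\end{aligned}\tag{8}
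$$
Substituting (6)–(8) into (5), the total loss is at most $3\theta+2\theta+24\theta=29\theta$. ∎

### 4.2 Proof of the Transfer Theorem

A reduction has *soundness $s$* if $\mathsf{val}(\varphi)\le1-\eta$ implies $\mathsf{val}(\mathcal T(\varphi))\le s$.

**Theorem 4.2** (Formal version of Theorem 1.1). There is an absolute constant $c_0\in(0,1)$ such that the following holds for every sufficiently large base skeleton, with $M$ clauses. Let $\mathcal T$ be an $\ell$-local reduction with soundness $s$ whose outputs have arity $q$ and degree at most $\Delta$. Let $\gamma>0$, and suppose that
$$
\mathbf E_\omega\,\mathsf{val}_{\mathcal T(\varphi)}\bigl(A(\mathcal T(\varphi);\omega)\bigr)\ge s+\gamma
$$
for every satisfiable $\varphi$. Then the coupled sensitivity $S$ of $A$ on the images of satisfiable formulas obeys
$$
1+\Delta S\ge\frac{c_0\gamma^4M^{2/3}}{q^2\ell}.
$$

*Proof.* We may assume that the right side exceeds one. Then $\ell<M^{2/3}$ and $\gamma>M^{-1/6}$. For large $m$, this implies $\ell<\delta m/2$ and $2^{-0.03m}\le\gamma/2$.

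Put $J_b=\mathcal T(\varphi_b)$ and $y^\omega(b)=A(J_b;\omega)$ for $b\in W$. Both $b$ and $b+h_j$ give satisfiable formulas, so (1) implies
$$
\mathbf E_\omega\sum_v\operatorname{Inf}(y_v^\omega)
=\mathbf E_W\sum_j\mathbf E_\omega\, d_{\mathrm H}\bigl(y^\omega(b),y^\omega(b+h_j)\bigr)
\le Sw\ell K.
$$
Apply Theorem 4.1 separately to each $y^\omega$, and average over $\omega$. Concavity of the fourth root gives
$$
\mathbf E_U\,\mathsf{val}(J_b)\ge s+\gamma-29\bigl(C_1wq^2\ell(1+\Delta S)m^{-2/3}\bigr)^{1/4}.
$$
On the other hand, soundness and Lemma 2.3(2) give $\mathbf E_U\,\mathsf{val}(J_b)\le s+\gamma/2$. Rearranging and using $m\ge M/(4w)$ proves the theorem. ∎

**Role of locality.** It would not suffice to assume that each source edit causes few target edits. Let $u(\varphi)$ be the minimum number of violated clauses. Output $M$ constraints on separate variables, with the first $u(\varphi)$ payoffs identically zero and the rest identically one. This preserves value, and one source edit changes at most one constraint. Yet a constant output is optimal.

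## 5 Consequences of the Transfer Theorem

Each application consists of checking that a reduction is local and quoting its soundness. All bounds hold for the infinite sequence of sizes supplied by the base skeletons.

### 5.1 Parallel Repetition

We use left-predicate Label Cover as in [9]. Each edge constraint requires its left label to satisfy a predicate and to project to its right label.

**Corollary 5.1** (Label Cover). There is a constant $a_0>0$ such that, for $2\le g\le M^{a_0}$, there is a family of satisfiable Label Cover instances on a common graph with $N=M^{O(\log g)}$ vertices, with degrees and alphabet sizes $g^{O(1)}$, on which expected value $1/g$ requires coupled sensitivity at least
$$
M^{1/2}=N^{\Omega(1/\log g)}.
$$

*Proof.* Give every clause three positions, repeating a literal if necessary. The clause–variable game chooses a clause and a position uniformly. It checks that the left label is a satisfying assignment to the clause and agrees with the right label on the chosen variable. Its value is one for satisfiable formulas and at most $1-\eta/3$ when $\mathsf{val}(\varphi)\le1-\eta$.

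By Raz's theorem [17], its $t$-fold repetition has soundness $2^{-at}$ for a constant $a>0$. The repeated game is $t$-local. It has at most $2(3M)^t$ vertices, degree at most $(12w)^t$, and alphabet size $8^t$.

Take $t=\lceil a^{-1}\log_2(2g)\rceil$ and apply Theorem 4.2 with $q=2$ and $s=\gamma=1/(2g)$. This gives $S\ge M^{2/3}/g^{O(1)}-1$, which is at least $M^{1/2}$ when $a_0$ is small enough. ∎

### 5.2 Constraint Satisfaction Problems

Long-code reductions usually produce weighted instances of large degree. We remove both features by copying variables and sampling constraints.

Fix a set $\Lambda$ of $q$-ary predicates on a fixed alphabet $\Sigma$. A *local $(c,s)$-verifier* for $\Lambda$ specifies, for each base skeleton, a distribution over decision trees of constant depth $\ell$. Each tree queries clauses and outputs a $\Lambda$-constraint on a common set of $M^{O(1)}$ variables. The best labeling must be accepted with probability at least $c$ when the formula is satisfiable, and at most $s$ when its value is at most $1-\eta$.

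**Corollary 5.2** (CSPs). Suppose $\Lambda$ has a local $(c,s)$-verifier, and fix $\gamma>0$. Every algorithm attaining expected value $s+\gamma$ on all unweighted $\Lambda$-instances of value at least $c-\gamma$ has coupled sensitivity $N^{\Omega(1)}$, even on instances of degree $O(\log N)$. If $c=1$, the guarantee is needed only on satisfiable instances.

*Proof.* Let $N_0$ be the number of variables used by the verifier, and put $L=N_0+M$. Let $p_v$ be the probability that the sampled tree mentions $v$ at some leaf. Each tree has at most $8^\ell$ leaves, so $1\le\sum_vp_v\le q8^\ell$.

Replace $v$ by $1+\lfloor p_vL\rfloor$ copies, obtaining $N=\Theta(L)$ variables. The new verifier samples an old tree and independently substitutes a uniform copy for each variable. This preserves the optimum for every formula. Indeed, a labeling can be duplicated across the copies, and choosing random copies converts a labeling of the copies into an original labeling with the same expected value.

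Sample $K=CL$ trees independently from the new verifier. For a sufficiently large constant $C$, Hoeffding's inequality and a union bound show that, with probability $1-o(1)$, all of the at most $8^M|\Sigma|^N$ pairs of a formula and a labeling have their values preserved within $\gamma/2$.

A sampled tree mentions any given copy with probability at most $1/L$. Hence, with probability $1-o(1)$, every copy is mentioned by $O(\log L)$ trees.

Fix a sample with both properties. It defines an $\ell$-local reduction of degree $O(\log N)$ and soundness $s+\gamma/2$. Satisfiable formulas have images of value at least $c-\gamma/2$, and of value one if $c=1$. Theorem 4.2 gives $S=\Omega(M^{2/3}/\log M)=N^{\Omega(1)}$. ∎

For example, for every $\epsilon>0$, Håstad [12] constructs verifiers with $(c,s)=(1,7/8+\epsilon)$ for 3SAT and $(1-\epsilon,1/2+\epsilon)$ for 3LIN. After the usual gadgets that regularize variable occurrences [8], each verifier samples constantly many clauses and some Boolean functions. These choices do not depend on signs, and the resulting folded queries depend only on the signs of the sampled clauses. The verifiers are therefore local.

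The recent Unique Games reduction [15] also builds its constraints from constantly many sampled equations. We expect Corollary 5.2 to apply to it, but have not checked every step of that construction.

### 5.3 Graph Problems

A *radius-$t$ score* of a vertex labeling is an average, over vertices $v$, of a $[0,1]$-valued function of the labeled ball of radius $t$ around $v$.

**Corollary 5.3** (Graph problems). Fix constants $d\ge2$, $t,\ell\ge1$, and $\gamma>0$, and a radius-$t$ score. Suppose each formula $\varphi$ on the base skeleton is mapped to a graph $G_\varphi$ on $[N]$ of maximum degree at most $d$, and each adjacency list is computed by querying at most $\ell$ clauses. Suppose every labeling has score at most $s$ when $\mathsf{val}(\varphi)\le1-\eta$. Then every algorithm on graphs of maximum degree at most $d$ that attains expected score $s+\gamma$ on $G_\varphi$ for all satisfiable $\varphi$ has coupled sensitivity $\Omega(M^{2/3})$ under single-edge edits.

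*Proof.* Create one constraint for each vertex $v$. Its payoff is the score at $v$, and its tag is the adjacency list of $v$. Its scope is the ball around $v$, padded to length $q=d^{t+1}$ by repeating $v$. This reduction is $\ell q$-local and has degree at most $2q$.

If two images differ in $k$ constraints, their graphs differ in at most $2dk$ edges. Performing the deletions before the insertions preserves the degree bound. A graph algorithm with coupled sensitivity $S$ therefore gives an algorithm for these systems with coupled sensitivity at most $2dS$. Apply Theorem 4.2. ∎

**Covering.** For Dominating Set, give a vertex score zero if it is selected or undominated, and score one otherwise. The zero-score vertices always form a dominating set, so the best score is $1-\mathsf{opt}/N$. Vertex Cover is handled in the same way.

**Traveling salesman tours.** Give distance one to edges of $G$ and distance two to other pairs. Encode a tour by labeling each vertex with its two tour neighbors. For an arbitrary labeling of this form, keep the edges of $G$ chosen by both endpoints. Call a vertex *bad* if it has fewer than two kept edges or lies on a kept cycle of length at most $t$. Let the score be the fraction of vertices that are not bad.

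For $N>t$, a tour with $k$ non-edges has at most $2k$ bad vertices. Conversely, a labeling with $k$ bad vertices keeps at most $k+N/t$ paths and cycles, and so yields a tour with at most that many non-edges.

Yoshida and Ito [21] and Goldreich [11] give local reductions to bounded-degree graphs with $N=\Theta(M)$ vertices. The graphs are Hamiltonian for satisfiable formulas, and every tour uses $\Omega(N)$ non-edges when $\mathsf{val}(\varphi)\le1-\eta$. Taking $t$ to be a large constant, Corollary 5.3 shows that, for some $\epsilon>0$, a $(1+\epsilon)$-approximation for metric TSP requires coupled sensitivity $\Omega(N^{2/3})$ under a change to one distance.

**The HYBRID model.** The extension of sensitivity arguments to the HYBRID model [1] is suggested in [9]. In each round of this model, a node communicates with its neighbors and sends at most $\beta=\log^{O(1)}N$ messages to arbitrary nodes. Assume that the messages delivered to a node depend only on those addressed to it.

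Run an algorithm with the same seed on graphs differing in one edge. As in the argument of Cook, Dwork, and Reischuk [5], the set of affected nodes grows by a factor of at most $1+d+2\beta$ per round. Consequently, polynomial sensitivity in either measure implies $\Omega(\log N/\log\log N)$ rounds. This applies to every polynomial-size reduction covered by Corollary 5.3.

## 6 Separating EMD Sensitivity from Coupled Sensitivity

We now show that Theorem 4.2 fails for EMD sensitivity. The reduction uses an inconsistent Tseitin parity system with one equation for each truth assignment. Each clause enforces the equations of the assignments that violate it. A satisfying assignment leaves its equation unenforced, and a uniformly random solution hides which equations are unenforced.

**Theorem 6.1** (Formal version of Theorem 1.2). For every skeleton with $M$ clauses, there is a $2$-local reduction to systems with $M$ variables, arity two, and constant degree, with soundness $1-\eta^2/16$. On the images of satisfiable formulas, the following hold.

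1. Some algorithm always attains value one and has EMD sensitivity at most one.
2. For the base skeletons, every algorithm attaining expected value $1-\eta^2/32$ has coupled sensitivity $\Omega(M^{2/3})$.

*Proof.* Let $\mathcal A$ be the set of truth assignments. Choose charges $c_a\in\mathbb F_2$ with $\sum_{a\in\mathcal A}c_a=1$. Introduce a bit $x_{aa'}$ for each unordered pair of distinct assignments, and consider the equations
$$
\sum_{a'\ne a}x_{aa'}=c_a\qquad(a\in\mathcal A).\tag{9}
$$
Their sum is $0=1$, so they have no common solution. Using private bits for partial sums, express the equation for $a$ as a system $E_a$ of equations on at most three bits each. Let $Z$ be the set of all bits used.

**The reduction.** Let $B_i$ be the set of assignments violating clause $i$. Let $Z_i$ consist of the bits occurring in the systems $E_a$ with $a\in B_i$. Fix a constant-degree regular multigraph on $[M]$ whose nontrivial normalized eigenvalues have absolute value at most $\lambda=\eta^2/16$.

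The alphabet is $\{0,1\}^Z$. For each directed edge $(i,j)$, impose the constraint that $y_i$ satisfies $E_a$ for every $a\in B_i$, and that $y_i$ and $y_j$ agree on $Z_i\cap Z_j$. This reduction is $2$-local. The restriction of this constraint to $y_i=y_j$ determines $B_i$, and hence clause $i$. Thus the image determines the formula, and formulas differing in $k$ clauses have images at swap distance at least $k$.

**Soundness.** Suppose $\mathsf{val}(\varphi)\le1-\eta$ and some labeling violates at most a $\lambda$ fraction of the constraints. For every $a$, the set $U_a=\{i:a\in B_i\}$ has density at least $\eta$ in $[M]$.

For a bit $z\in Z$, split $\{i:z\in Z_i\}$ according to the value $y_i(z)$. Let $\alpha\ge\beta$ be the densities of the majority and minority parts. Then $\alpha\ge\eta/2$. Every edge from the minority to the majority is violated, so the expander mixing lemma gives $\alpha\beta-\lambda\le\lambda$. Hence $\beta\le\eta/4$.

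Also, at most a $\lambda$ fraction of the vertices $i$ have labels violating some $E_a$ with $a\in B_i$. Fix an equation of $E_a$. Since $3\eta/4+\lambda<\eta$, some $i\in U_a$ satisfies this equation and agrees with the majority on all its bits. The majority values therefore satisfy every $E_a$, which is impossible. This proves soundness, and Theorem 4.2 gives the second assertion.

**The EMD-stable algorithm.** Let $\varphi$ be satisfiable. Choose $x$ uniformly subject to (9) for the assignments $a$ that violate $\varphi$. Compute the partial sums, and give vertex $i$ the bits in $Z_i$, with zeros elsewhere. This labeling has value one, provided that such an $x$ exists.

We prove existence and stability together. Fix $I\subseteq[M]$ and put $B=\bigcup_{i\in I}B_i$. Take any values on the pairs meeting $B$ that satisfy (9) for all $a\in B$. Choose a satisfying assignment $a^*$ of $\varphi$, and initially set all remaining bits $x_{aa'}$ to zero. For each $a\notin B\cup\{a^*\}$, choose $x_{aa^*}$ to satisfy the equation for $a$. This changes none of the prescribed bits and satisfies (9) for every $a\ne a^*$.

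Taking $I=\varnothing$ proves existence. In general, restriction to the pairs meeting $B$ is a surjective affine map onto the solutions of the equations indexed by $B$. It therefore sends the algorithm's distribution to the uniform distribution on those solutions. The labels in $I$ are functions of this restriction, so their joint distribution depends only on the clauses in $I$.

Given two satisfiable formulas, let $I$ be the set of indices at which their clauses agree. Their outputs can be coupled to agree on all of $I$. The EMD is then at most $M-|I|$, which is at most the swap distance between their images. ∎
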